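\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Deciding periodicity of morphic words by pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained pumping argument shows that ultimate periodicity of an arbitrary morphic word is decidable.
\end{abstract}

\section{Introduction.}

For a finite alphabet $A$, we write $A^*$ for the set of finite words over $A$, $\varepsilon$ for the empty word, $|u|$ for the length of $u$, and $u^\infty$ for $uuu\dots$ A {\it factor} of a word is a block of consecutive letters in it. A letter occurs in an infinite word with {\it bounded gaps} if every sufficiently long factor contains it.

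A positive integer $p$ is a {\it period} of a finite or infinite word if any two of its letters at distance $p$ are equal. In particular, every $p\ge |u|$ is a period of $u$. An {\it eventual period} of an infinite word is a period of one of its infinite suffixes. A word that has an eventual period is {\it ultimately periodic}.

A {\it morphism} is a map $A^*\to B^*$ that respects concatenation. It is {\it nonerasing} if it sends no letter to $\varepsilon$. A morphism $\varphi\colon A^*\to A^*$ is {\it prolongable} on a letter $a$ if $\varphi(a)=av$ and all the words $\varphi^n(v)$ are nonempty. It then fixes the infinite word
$$
X=\varphi^\infty(a)=a\,v\,\varphi(v)\,\varphi^2(v)\dots
$$
The image $W=h(X)$ under any morphism $h\colon A^*\to B^*$ is called a {\it morphic word}. The {\it HD0L ultimate periodicity problem} asks, given $\varphi$, $h$ and $a$, whether $W$ is an ultimately periodic infinite word.

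The case where $h$ is the identity was solved by Harju and Linna \cite{HL} and by Pansiot \cite{P86}, and the case of automatic sequences by Honkala \cite{Hon}. The general problem was solved by Mitrofanov \cite{Mit} and by Durand \cite{D12,D13}. Both authors first make $h$ letter-to-letter, then recode $\varphi$ so that all letters grow, and pass to a primitive substitution, whose fixed point is linearly recurrent. From there Mitrofanov follows the evolution of Rauzy schemes. Durand follows a tower of derived sequences, using bounds on the number and lengths of return words and the finiteness of the set of return substitutions \cite{D98}.

This paper proves their theorem without those recodings and structure theorems, and without assuming any outside result.

\begin{theorem}\label{main}
The HD0L ultimate periodicity problem is decidable. When the answer is positive, one can compute words $U,V$ with $W=UV^\infty$.
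\end{theorem}

We compute a single number $p$ that must be an eventual period of $W$ if $W$ has one, and test it. Section 2 gives the test and reduces the search for $p$ to a fixed point whose first letter occurs with bounded gaps. Cutting at this letter gives a finite set of words $R$. If $W$ is ultimately periodic, the words $h\varphi^n(r)$, $r\in R$, commute for some $n$, and the difficulty is to bound the least such $n$. In Section 3 we attach to each $n$ a {\it pattern}, which determines all equations between these words. In Section 4 we show that, until the words commute, the patterns are short and cannot repeat.

The overall plan is that of \cite{HL}, as presented by Halava, Harju and K\"arki \cite{HHK}. There $n$ is bounded by a cancellation theorem for the powers of $\varphi$, which does not cover $h\varphi^n$. The lemmas of Section 2 are known in substance: for the normalization see \cite{D13}, for the test see \cite{HHKR}, and for the dichotomy see \cite{ER,P84}. Unique factorization into return words and the way of computing $R$ are taken from \cite{D98,D12}. Patterns are a variant of the morphisms $\lambda_u$ of \cite{D12}, and the idea of applying the pigeonhole principle to them is Durand's. What appears to be new is to keep $R$ fixed and to pump the equations that a pattern determines (Lemma \ref{same} and Proposition \ref{pump}). This step replaces the theory of primitive substitutions.

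\section{Reduction to the case of bounded gaps.}

\begin{definition}
The {\it outline} of a word consists of two lists of its distinct letters, one ordered by first occurrence and the other by last occurrence. The morphism $\varphi$ is {\it stable} if, for each letter $c$, the words $\varphi(c),\varphi^2(c),\dots$ all have the same outline.
\end{definition}

\begin{lemma}\label{norm}
One can decide whether $W$ is infinite. If it is, one can change the input, keeping $W$, so that $\varphi$ is stable, $\varphi$ and $h$ are nonerasing, and every letter of $A$ occurs in $X$.
\end{lemma}

\begin{proof}
The outline of $\varphi(w)$ depends only on the outline of $w$. So $\varphi$ acts on the finite set of outlines, and some power of this action is idempotent. Replace $\varphi$ by that power, which is stable, and write again $\varphi(a)=av$. The letters of $X$ are now those of $\varphi(a)$; discard the others. Next replace $h$ by $h\varphi$. This keeps $W$, since $\varphi(X)=X$.

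Let $D$ be the set of letters erased by the new $h$. By stability, $c\in D$ if and only if $\varphi(c)\in D^*$. If $v\in D^*$, then $W=h(a)$ is finite. Otherwise $a\notin D$, and we delete the letters of $D$ from the alphabet and from the words $\varphi(c)$. The effect on each $\varphi^n(c)$, $c\notin D$, is just to delete these letters, so stability and $W$ are preserved. Both morphisms are now nonerasing and $v\ne\varepsilon$, so $W$ is infinite.
\end{proof}

From now on the input is assumed to have this form.

\begin{lemma}\label{test}
Given $p$, one can decide whether $p$ is an eventual period of $W$ and, if so, find a suffix of $W$ with period $p$.
\end{lemma}

\begin{proof}
Put $w=v\varphi(v)\dots\varphi^p(v)$. In $W=h(a)\,h(v)\,h\varphi(v)\dots$, a factor of length $p+1$ that starts in the block $h\varphi^n(v)$ lies within $h\varphi^n(w)$. So $p$ is an eventual period exactly when $h\varphi^n(w)$ has period $p$ for all large $n$.

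Let $F_n$ be the set of factors of $\varphi^n(w)$ of length at most $p+1$. As $\varphi$ is nonerasing, $F_n$ determines $F_{n+1}$. As $h$ is nonerasing, $h\varphi^n(w)$ has period $p$ if and only if $h(f)$ has period $p$ for every $f\in F_n$. It therefore suffices to find $i<j$ with $F_i=F_j$ and to check the values $i\le n<j$. If they all pass, the suffix of $W$ after $h\varphi^i(a)$ has period $p$.
\end{proof}

\begin{lemma}\label{powers}
If $W$ is ultimately periodic and contains all powers of a nonempty word $t$, then $|t|$ is an eventual period of $W$.
\end{lemma}

\begin{proof}
Let $W'$ be an infinite suffix of $W$ with period $q$. It still contains all powers of $t$, so it has a factor of length $q+|t|$ with period $|t|$. Every factor of $W'$ of length $|t|+1$ occurs inside this one.
\end{proof}

For a letter $c$, the words $\varphi^n(c)$, $n\ge1$, all have the same set of letters. If one of these letters has an image of length at least $2$, then $|\varphi^n(c)|\to\infty$, and we call $c$ {\it growing}. Otherwise $\varphi$ maps this set of letters onto itself. By stability the map is idempotent, so it is the identity and $\varphi^2(c)=\varphi(c)$.

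Call a word {\it idle} if it has no growing letters. If $s$ is idle, then so is $\varphi(s)$, and $\varphi^n(s)=\varphi(s)$ for $n\ge1$. The image of a growing letter is not idle.

\begin{lemma}\label{dich}
One can compute either
\begin{enumerate}
\item a nonempty word $t$ all of whose powers occur in $W$, or
\item a letter $b$ such that $\varphi$ is prolongable on $b$ and $b$ occurs in $\varphi^\infty(b)$ with bounded gaps.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it First case:} for some growing letter $b$ and nonempty idle word $s$, the word $\varphi(b)$ begins with $sb$ or ends with $bs$. Then $\varphi^{n+1}(b)$, which is a factor of $X$, begins with $\varphi(s)^nsb$ or ends with $bs\varphi(s)^n$. Take $t=h\varphi(s)$.

{\it Second case:} there are no such $b$ and $s$. Let $c$ be any growing letter, and write $\varphi(c)=zb\dots$ with $z$ idle and $b$ growing. By stability, $b$ is also the first growing letter of $\varphi^2(c)=\varphi(z)\varphi(b)\dots$, and hence of $\varphi(b)$. Since we are not in the first case, $\varphi(b)$ begins with $b$. Thus $\varphi^n(c)$ begins with $\varphi(z)b$ for all $n\ge2$. The same argument applies at the right end. So there is an $M\ge1$ such that all idle prefixes and suffixes of the words $\varphi^n(c)$, $c\in A$, $n\ge0$, have length at most $M$.

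Put $L=\max_c|\varphi(c)|$. The word $\varphi^{n+1}(c)$ consists of at most $L$ blocks $\varphi^n(d)$, $d\in A$. A factor of it either lies in one block or meets each block in a prefix or a suffix of that block. By induction on $n$, idle factors of the words $\varphi^n(c)$ have length at most $LM$.

Now choose a growing letter $c$ for which the set $C$ of letters of $\varphi(c)$ is as small as possible. (Growing letters exist: $a$ is one.) By stability $\varphi(C)\subseteq C^*$, so by minimality $\varphi(d)$ contains all of $C$ for every growing $d\in C$. Let $b$ be the first growing letter of $\varphi(c)$. We saw that $\varphi(b)$ begins with $b$. The word $Y=\varphi^\infty(b)$ is written over $C$, and each of its factors longer than $LM$ contains a growing letter, whose image contains $b$. Since $Y=\varphi(Y)$, the letter $b$ occurs in $Y$ with bounded gaps.
\end{proof}

In the first alternative, Lemmas \ref{test} and \ref{powers} solve the problem. It remains to treat the second.

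\section{Return words and patterns.}

\begin{definition}
A nonempty word $e$ is a {\it return word} to a nonempty word $u$ if $u$ occurs in $eu$ exactly twice, as a prefix and as a suffix.
\end{definition}

\begin{lemma}\label{code}
A word $z$ is a product of return words to $u$ if and only if $zu$ begins with $u$. Such a factorization is unique.
\end{lemma}

\begin{proof}
If $zu$ begins with $u$, cut $z$ at all positions where an occurrence of $u$ in $zu$ starts. The pieces are return words.

Conversely, let $z=e_1\dots e_k$ be a product of return words. By downward induction on $i$, the word $e_i\dots e_ku$ begins with $e_iu$, and hence with $u$. So an occurrence of $u$ that starts within $e_i$ lies in $e_iu$, and must start at the first letter of $e_i$. The factorization is therefore the one just described.
\end{proof}

Fix $b$ as in the second alternative of Lemma \ref{dich}, and put $Y=\varphi^\infty(b)$. Since $b$ occurs in $X$, every finite factor of $h(Y)$ occurs in $W$.

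Cut $Y$ before each occurrence of $b$. The pieces form a finite set $R$; let $r_0$ be the first piece. For $r\in R$, the word $rb$ is a factor of $Y$, and hence $\varphi(r)b$ is a factor of $Y$ beginning with $b$. Thus $\varphi(r)$ belongs to the set $R^*$ of products of words of $R$. The words $\varphi^n(r_0)$ are arbitrarily long prefixes of $Y$. So we can compute $R$ by starting from $r_0$ and adding the pieces of $\varphi(r)$, for each $r$ already found, until nothing new appears.

Replace $\varphi$ by a power such that $\varphi(b)$ contains $rb$ for every $r\in R$. This changes none of $X$, $W$, $Y$, $R$. For each {\it level} $n\ge0$ put
$$
h_n=h\varphi^n,\qquad u_n=h_n(b).
$$
Then $h_n(Y)=h(Y)$, $|u_n|\to\infty$, and for all $r\in R$
\begin{equation}\label{basic}
h_n(r)\text{ begins with }u_n,\qquad h_n(r)u_n\text{ is a factor of }u_{n+1}.
\end{equation}
By \eqref{basic} and Lemma \ref{code}, each $h_n(r)$ is uniquely a product of return words to $u_n$.

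\begin{definition}
Write down these factorizations, taking the words $r\in R$ in a fixed order. Number the distinct return words $1,2,\dots$ in order of first appearance, and replace each by its number. The resulting list of $|R|$ strings of numbers is the {\it pattern} of level $n$.
\end{definition}

For example, the factorizations $ef$, $f$, $eef$ give the pattern $(12,\,2,\,112)$.

\begin{lemma}\label{same}
If levels $i$ and $j$ have the same pattern, then for all $z,z'\in R^*$
$$
h_i(z)=h_i(z')\iff h_j(z)=h_j(z').
$$
\end{lemma}

\begin{proof}
In $z$ and $z'$, replace each piece $r\in R$ by its string in the pattern of level $n$. The two resulting strings spell out factorizations of $h_n(z)$ and $h_n(z')$ into return words to $u_n$. By uniqueness, $h_n(z)=h_n(z')$ if and only if the strings are equal. This condition depends only on the pattern.
\end{proof}

\section{Commutative levels and construction of the algorithm.}

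\begin{definition}
Level $n$ is {\it commutative} if $h_n(rr')=h_n(r'r)$ for all $r,r'\in R$.
\end{definition}

Since $\varphi(R)\subseteq R^*$, every level above a commutative one is commutative. Note also that a word $z$ commuting with a nonempty word $t$ is a prefix of $t^\infty$, because $zt^k=t^kz$ for all $k$.

\begin{lemma}\label{comm}
If $u_{n+1}$ has a period $q\le|u_n|$, then level $n$ is commutative.
\end{lemma}

\begin{proof}
Let $t$ be the prefix of $u_n$ of length $q$, and let $r\in R$. By \eqref{basic}, the word $h_n(r)t$ begins with $t$ and has period $q$. So deleting its first $q$ letters gives the same result as deleting its last $q$ letters, that is, $h_n(r)t=t\,h_n(r)$. Hence $h_n(rr')$ and $h_n(r'r)$ both commute with $t$, and are prefixes of $t^\infty$ of the same length.
\end{proof}

Put
$$
K=\max_{r\in R}|\varphi^2(r)|,\qquad S=K|R|,\qquad N=S^S+1 .
$$

\begin{proposition}\label{pump}
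If some level is commutative, then level $N$ is commutative.
\end{proposition}

\begin{proof}
Let $m$ be the least commutative level. Consider the patterns of the levels $n$ with $2\le n\le m$.

{\it These patterns are short.} Every letter $c$ of $Y$ occurs in $\varphi(b)$, so $|h_{n-2}(c)|\le|u_{n-1}|$. Therefore
$$
|h_n(r)|=|h_{n-2}(\varphi^2(r))|\le K|u_{n-1}|\qquad(r\in R).
$$
If $e$ is a return word to $u_n$, then $u_n$ is a prefix of $eu_n$, so $|e|$ is a period of $u_n$. Level $n-1$ is not commutative, so $|e|>|u_{n-1}|$ by Lemma \ref{comm}. Thus each string of the pattern has fewer than $K$ entries, and all entries are less than $S$. Padding each string with zeros to length $K$ encodes the pattern by $S$ numbers from $\{0,\dots,S-1\}$. This leaves at most $S^S$ possibilities.

{\it These patterns are distinct.} Suppose that levels $i$ and $j$ have the same pattern, where $2\le i<j\le m$. For any $r,r'\in R$, the words $\varphi^{m-j}(rr')$ and $\varphi^{m-j}(r'r)$ belong to $R^*$. They have the same image under $h_j$, because level $m$ is commutative. By Lemma \ref{same} they have the same image under $h_i$. So level $m-j+i<m$ is commutative, a contradiction.

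Hence $m-1\le S^S$, that is, $m\le N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The algorithm has three steps.
\begin{enumerate}
\item Normalize the input by Lemma \ref{norm}. If $W$ is finite, answer ``no''.
\item Apply Lemma \ref{dich}. It gives either a word $t$ or a letter $b$. In the latter case compute $R$ and $N$ as above, and put $t=h_N(r_0)$.
\item Use Lemma \ref{test} to decide whether $|t|$ is an eventual period of $W$, and return this answer.
\end{enumerate}
A positive answer is clearly correct, and Lemma \ref{test} then supplies $U$ and $V$.

Conversely, let $W$ have an eventual period $q$. By Lemma \ref{powers} it is enough to show that all powers of $t$ occur in $W$, and only the case $t=h_N(r_0)$ needs proof. Each $u_n$ occurs infinitely often in $h_n(Y)=h(Y)$, hence infinitely often in $W$, and so it has period $q$. Since $|u_n|\to\infty$, Lemma \ref{comm} shows that some level is commutative. By Proposition \ref{pump}, level $N$ is commutative. So the word $h(Y)=h_N(Y)$ has arbitrarily long prefixes that commute with $t$. Hence $h(Y)=t^\infty$, and all powers of $t$ occur in $W$.
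\end{proof}

\begin{remark}
Durand \cite{D13} states the problem slightly more generally: given any $\varphi$, $h$ and a word $w$, do the words $h\varphi^n(w)$ converge to an ultimately periodic infinite word? This version follows too.

Take a stable power $\psi=\varphi^k$, and treat separately the $k$ subsequences $h\psi^n(w_i)$, where $w_i=\varphi^i(w)$ and $0\le i<k$. Make $\psi$ and $h$ nonerasing as in Lemma \ref{norm}, deleting the letters of $D$ from the $w_i$ as well. If some $w_i$ is idle, the answer is negative. Otherwise stability gives, as in Lemma \ref{dich}, $\psi(w_i)=zb\dots$ and $\psi(b)=sb\dots$ with $z,s$ idle and $b$ growing. Then $\psi^n(w_i)$ converges to $\psi(z)\psi(s)^\infty$ if $s\ne\varepsilon$, and to $\psi(z)\psi^\infty(b)$ if $s=\varepsilon$. By Theorem \ref{main} we can decide whether the images of these $k$ limits under $h$ are all ultimately periodic. If they are, we write them in the form $UV^\infty$ and check whether they coincide.
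\end{remark}

\begin{thebibliography}{99}

\bibitem{D98} F.~Durand, A characterization of substitutive sequences using return words, {\it Discrete Math.} 179 (1998), 89--101.

\bibitem{D12} F.~Durand, HD0L $\omega$-equivalence and periodicity problems in the primitive case, {\it Unif. Distrib. Theory} 7 (2012), 199--215; arXiv:1111.0650.

\bibitem{D13} F.~Durand, Decidability of the HD0L ultimate periodicity problem, {\it RAIRO Theor. Inform. Appl.} 47 (2013), 201--214; arXiv:1111.3268.

\bibitem{ER} A.~Ehrenfeucht, G.~Rozenberg, Repetition of subwords in D0L languages, {\it Inform. and Control} 59 (1983), 13--35.

\bibitem{HHK} V.~Halava, T.~Harju, T.~K\"arki, A new proof for the decidability of D0L ultimate periodicity, {\it EPTCS} 63 (2011), 147--151; arXiv:1108.3631.

\bibitem{HHKR} V.~Halava, T.~Harju, T.~K\"arki, M.~Rigo, On the periodicity of morphic words, in {\it Developments in Language Theory}, LNCS 6224 (2010), 209--217.

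\bibitem{HL} T.~Harju, M.~Linna, On the periodicity of morphisms on free monoids, {\it RAIRO Inform. Th\'eor. Appl.} 20 (1986), 47--54.

\bibitem{Hon} J.~Honkala, A decision method for the recognizability of sets defined by number systems, {\it RAIRO Inform. Th\'eor. Appl.} 20 (1986), 395--403.

\bibitem{Mit} I.~Mitrofanov, A proof for the decidability of HD0L ultimate periodicity (in Russian), arXiv:1110.4780 (2011).

\bibitem{P84} J.-J.~Pansiot, Complexit\'e des facteurs des mots infinis engendr\'es par morphismes it\'er\'es, in {\it Automata, Languages and Programming}, LNCS 172 (1984), 380--389.

\bibitem{P86} J.-J.~Pansiot, Decidability of periodicity for infinite words, {\it RAIRO Inform. Th\'eor. Appl.} 20 (1986), 43--46.

\end{thebibliography}

\end{document}
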